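\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Classification of bodies with congruent sections]{On the classification of bodies with congruent sections or projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A20, 52A30, 53A07}
\keywords{star body, convex body, congruent sections, unique determination}

\begin{abstract}
Let $3\le k\le n-1$. We find all pairs of smooth bodies $K,L$ in $\R^n$ whose sections by (or projections onto) each $k$-dimensional subspace differ by an orthogonal transformation. Apart from $L=\pm K$, the only such pairs are of the type discovered by N.~Zhang: the bodies are mirror images of each other, and their radial (or support) functions are constant on the components of the level sets of a quadratic form. In particular, $K$ and $L$ are always congruent.
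\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns a question that goes back to Nakajima and S\"uss (see \cite[Problems 3.2 and 7.3]{Ga}).

\begin{prob}\label{p1}
Let $2\le k\le n-1$. Two star bodies $K,L\subset\R^n$ have congruent sections by every $H\in G(n,k)$, or two convex bodies have congruent projections onto every such $H$. How are $K$ and $L$ related?
\end{prob}

Here $G(n,k)$ is the set of $k$-dimensional linear subspaces of $\R^n$. The expected answer was that $L$ is a translate of $\pm K$. This is true for origin-symmetric bodies, for convex bodies whose projections are translates of each other (see \cite{Ga} for both), and for polytopes (Myroshnychenko and Ryabogin \cite{MR}). For $k=2$, Golubyatnikov \cite{Go} proved it for directly congruent projections without symmetries, and Ryabogin \cite{R} proved it when the congruences are rotations about the origin. For $k=3,4$, Alfonseca, Cordier and Ryabogin \cite{ACR,ACR2} obtained uniqueness theorems under conditions on the diameters of the bodies, excluding sections with certain symmetries.

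Zhang \cite{Zh} showed that the expected answer is wrong for hyperplanes in every dimension $n\ge3$, even if the congruences involve no translations. His two bodies are perturbations of an ellipsoid and are mirror images of each other. This led him to the following question.

\begin{prob}\label{p2}
Must two convex bodies with congruent sections be related by a reflection in a subspace?
\end{prob}

We solve both problems for $k\ge3$ and $C^\infty$ bodies, in the setting of Zhang's theorems, where the congruences are orthogonal transformations. Nothing is assumed about diameters, about symmetries of the sections, or about the dependence of the congruence on the subspace. We do not treat congruences with translations, non-smooth bodies, or $k=2$.

Let $Q$ be a quadratic form. A function on $S^{n-1}$ is \emph{adapted} to $Q$ if it is constant on each connected component of each level set of $Q|_{S^{n-1}}$. We call $(f,g)$ a \emph{quadratic pair} if $f$ is adapted to a form with eigenvalues
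$$
q_1>q_2\ge\dots\ge q_{n-1}>q_n
$$
and $g=f\circ\sigma$, where $\sigma$ is the reflection in the hyperplane orthogonal to the first eigenvector. The radial functions in Zhang's example form a quadratic pair.

We prove three theorems.

\begin{thm}\label{t1}
Let $3\le k\le n-1$ and $f,g\in C^\infty(S^{n-1})$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $H\in G(n,k)$ there is $\phi\in O(H)$ with $g=f\circ\phi$ on $S^{n-1}\cap H$.
\item[(b)] Either $g=f$, or $g(x)=f(-x)$ for all $x$, or $(f,g)$ is a quadratic pair.
\end{enumerate}
For a quadratic pair, $\phi$ can always be chosen in $SO(H)$.
\end{thm}

\begin{thm}\label{t2}
Let $3\le k\le n-1$, and let $K,L\subset\R^n$ be star bodies with $C^\infty$ radial functions. Suppose that for every $H\in G(n,k)$ an orthogonal transformation of $H$ maps $K\cap H$ onto $L\cap H$. Then either $L=\pm K$, or $L$ is the reflection of $K$ in a hyperplane and the radial functions form a quadratic pair. The same holds for projections of convex bodies, with support functions in place of radial functions.
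\end{thm}

The main tool is a local statement about one function. Its terms are defined in Section \ref{s2}.

\begin{thm}\label{t3}
Let $n\ge4$, let $\rho$ be a smooth function that is nondegenerate on an open set $U\subset S^{n-1}$, and let $(\Phi_x)_{x\in U}$ be tangent symmetries of $\rho$. Then either $\rho\circ\Phi_x-\rho$ vanishes to infinite order at $x$ for every $x\in U$, or $\rho$ is a function of a quadratic form on a nonempty open subset of $U$.
\end{thm}

The idea is to study hyperplanes tangent to the level sets of the odd part of $f$. Their congruences fix the point of tangency up to sign, so Theorem \ref{t3} applies. Its first alternative produces a group of rotations preserving $f$, and this forces the congruence to act trivially on $f$. Its second alternative produces a quadratic form, which we then show to govern $f$ and $g$ on the whole sphere.

Several ingredients have predecessors. Lemma \ref{funk} is an argument of Schneider \cite{Sch}, also used in \cite{R,ACR2}. Ivanov, Mamaev and Nordskova \cite{IMN} obtained polynomial vector fields by differentiating isometries between sections. Zawalski \cite{Za} applied the Maschke--Pick--Berwald theorem to bodies with symmetric sections. Our treatment of infinitesimal symmetries follows ideas of Singer \cite{Si} and Nomizu \cite{No}.

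Section \ref{s2} contains definitions and preliminary lemmata. Theorem \ref{t3} is proved in Section \ref{s3}. Section \ref{s4} produces the quadratic form in the case of hyperplanes, and Section \ref{s5} completes the proofs of Theorems \ref{t1} and \ref{t2}.

\section{Notation and auxiliary lemmata}\label{s2}

Throughout, $n\ge4$, $S=S^{n-1}$, and smooth means $C^\infty$. Functions on $S$ are extended to be homogeneous of degree $0$. For a subspace $H$, a statement about functions ``on $H$'' or ``near $H$'' refers to $S\cap H$. A function is \emph{flat} on a set if it vanishes there with all its derivatives. For $Z\in\so(n)$ we write $Zf(p)=df_p(Zp)$. A quadratic form is identified with its symmetric operator, $Q(p)=\ip{Qp}{p}$, and $dQ$ is the differential of its restriction to the sphere.

Let $Q$ be a non-scalar quadratic form on a Euclidean space of dimension $d\ge3$, with eigenvalues $\mu_1\ge\dots\ge\mu_d$ and orthonormal eigenvectors $\eta_1,\dots,\eta_d$. The subsets $\{Q>\mu_2\}$ and $\{Q<\mu_{d-1}\}$ of the unit sphere are the \emph{upper} and \emph{lower zones}. A zone is nonempty exactly when the corresponding extreme eigenvalue is simple. A level set in a zone has two antipodal components, distinguished by the sign of $\ip{p}{\eta_1}$ or $\ip{p}{\eta_d}$, respectively. All other level sets are connected.

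\begin{lem}\label{adapted}
{\rm (i)} If $h$ is smooth and $dh\wedge dQ=0$, then $h$ is adapted to $Q$.

{\rm (ii)} Let $h$ be adapted to $Q$, and let an orthogonal map $\phi$ preserve $Q$. Outside the zones, $h$ is even and $h\circ\phi=h$. In the upper zone, $h(\phi p)=h(\pm p)$, where $\phi\eta_1=\pm\eta_1$. The same holds in the lower zone with $\eta_d$.
\end{lem}

\begin{proof}
In (i), $h$ is locally constant on the regular part of a level set, and this part has finitely many components. The critical points of $Q$ are its unit eigenvectors. The rotations of an eigenspace preserve $Q$, hence $h$. Thus $h$ takes finitely many values on each level set, and (i) follows by continuity. Part (ii) is immediate from the description of the level sets.
\end{proof}

Whenever $f$ and $g$ appear below, they satisfy condition (a) of Theorem \ref{t1}, unless we say otherwise. A map $\phi$ as in (a) is a \emph{congruence of $H$}. If $H=\xi^\perp$, we extend it to $\R^n$ by $\phi\xi=\xi$. Let $u$ and $v$ be the odd parts of $f$ and $g$, and put
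$$
A=\{v=u\ne0\},\qquad B=\{v=-u\ne0\}.
$$

\begin{lem}\label{funk}
The even parts of $f$ and $g$ coincide, and $u^2=v^2$.
\end{lem}

\begin{proof}
The functions $f-g$ and $f^2-g^2$ have integral zero on every $H\in G(n,k)$. By Funk's theorem (see \cite[Theorem C.2.4]{Ga}), applied in subspaces of dimension $k+1$, both are odd.
\end{proof}

So $A$ and $B$ are disjoint symmetric open sets whose union is $\{u\ne0\}$. If $B$ is empty, then $g=f$. If $A$ is empty, then $g(x)=f(-x)$. Replacing $f(x)$ by $f(-x)$ preserves (a) and interchanges $A$ and $B$.

\begin{lem}\label{select}
Let $k=n-1$. Every nonempty open subset of $S$ contains a nonempty open set on which congruences $\phi_\xi$ of $\xi^\perp$ can be chosen to depend smoothly on $\xi$.
\end{lem}

\begin{proof}
Locally, identify $\xi^\perp$ with $\R^{n-1}$ by isometries depending smoothly on $\xi$. The restrictions of $f,g$ become functions $f_\xi,g_\xi$ on $S^{n-2}$. Choose $\xi_0$ so that the stabilizer $G_0\subset O(n-1)$ of $f_{\xi_0}$ has the least dimension and, subject to this, the fewest components. Let $\Pi$ be the projection onto the spherical harmonics of degree at most $j$. For large $j$, the stabilizer of $\Pi f_{\xi_0}$ is $G_0$.

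By the slice theorem \cite{Br}, for $\xi$ near $\xi_0$ the stabilizer of $\Pi f_\xi$ is conjugate to a subgroup of $G_0$. It contains the stabilizer of $f_\xi$. By minimality the two coincide and are conjugate to $G_0$. Near the orbit of $\Pi f_{\xi_0}$, the vectors with such stabilizers form a submanifold equivariantly diffeomorphic to $O(n-1)/G_0\times\R^l$. Hence the equation $\Pi g_\xi=(\Pi f_\xi)\circ\phi_\xi$ has a smooth local solution. This solution differs from a congruence by an element of the common stabilizer, so it is a congruence.
\end{proof}

Let $\rho$ be a smooth function on an open subset of $S$, and let $\nabla\rho(x)\ne0$. Put
$$
\xi(x)=\frac{\nabla\rho(x)}{|\nabla\rho(x)|},\qquad H_x=\xi(x)^\perp,\qquad T_x=H_x\cap x^\perp .
$$
Thus $H_x$ is the hyperplane tangent at $x$ to the level set of $\rho$. We use the chart $(y,s)\mapsto x+y+s\xi(x)$, where $y\in T_x$, and give $y$ weight $1$ and $s$ weight $2$. In this chart, write the Taylor series of $(\rho-\rho(x))/|\nabla\rho(x)|$ as $P_2+P_3+\cdots$, where $P_j$ has weight $j$. Then
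\begin{equation}\label{taylor}
P_2=s+\tfrac12\ip{Wy}{y},\qquad P_3=s\ip{a}{y}+C(y).
\end{equation}
Here $W$ is the shape operator of the level set, $a\in T_x$, and $C$ is a cubic form on $T_x$. All three depend on $x$. Differentiation gives
\begin{equation}\label{gauss}
d\xi(y)=Wy\quad(y\in T_x),\qquad d\xi(\xi)=a-x .
\end{equation}
We call $\rho$ \emph{nondegenerate} at $x$ if $\nabla\rho(x)\neq0$ and $W$ is invertible. Then $x\mapsto\xi(x)$ is a local diffeomorphism, and $x$ is a nondegenerate critical point of $\rho$ on $H_x$.

\emph{Tangent symmetries} of $\rho$ are maps $\Phi_x\in O(n)$, depending smoothly on $x$, such that $\Phi_x$ fixes $x$ and $\xi(x)$, and $\rho(\Phi_xp)=\rho(p)$ for all $p\in H_x$ close to $x$, locally uniformly in $x$.

As an example, let $x$ be a unit eigenvector of $Q|_{\xi^\perp}$ with eigenvalue $\mu$. At $x+y+s\xi$, where $y\perp x,\xi$, the homogeneous extension of $Q|_S$ equals
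\begin{equation}\label{quad}
\mu+\frac{2s\ip{Q\xi}{x}+Q(y)-\mu|y|^2+2s\ip{Q\xi}{y}+(Q(\xi)-\mu)s^2}{1+|y|^2+s^2}.
\end{equation}
If $\mu$ is not an eigenvalue of $Q$, then $\ip{Q\xi}{x}\ne0$ and $H_x=\xi^\perp$. In that case $C=0$, and $a$ is a nonzero multiple of the projection of $Q\xi$ to $T_x$. If $\mu$ is also simple, then $Q$ is nondegenerate at $x$. By interlacing, $W$ is definite at every point of a zone other than the extreme eigenvectors.

In the next two lemmata, this notation refers to $\rho=u$.

\begin{lem}\label{tangent}
Let $A$ and $B$ be nonempty. After interchanging them if necessary, there is a nondegenerate point $z\in A$ such that $H_z$ meets $B$.
\end{lem}

\begin{proof}
Since $u$ vanishes on $\partial A$, it takes a regular value $t\ne0$ on $A$. The set $M=A\cap\{u=t\}$ is a compact hypersurface. Similarly, choose a point $b\in B$ on a regular level of $u$. If $H_b$ meets $A$, interchange $A$ and $B$ and use the level through $b$. Otherwise rotate $H_b$, keeping $b$ in it, until it first touches $M$. In both cases the open subset $M'=\{z\in M: H_z\cap B\ne\emptyset\}$ of $M$ is nonempty.

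Suppose that the minimum $l$ of $\dim\ker W$ on $M'$ is positive. We use the completeness theorem for nullity foliations (\cite{Fe}; see also \cite[Chapter 7]{DT}). On the open set where $\dim\ker W=l$, the kernels are tangent to a totally geodesic foliation, and $\xi$ is constant on its leaves. The theorem says that $\dim\ker W=l$ also at any endpoint in $M'$ of a geodesic lying in a leaf. Such an endpoint always belongs to $M'$, because $M$ is closed and $\xi$ is constant along the geodesic. So the geodesic continues to a full great circle in $M$. This is impossible, since $u$ is odd and $t\neq0$.
\end{proof}

\begin{lem}\label{fix}
Let $k=n-1$, let $u$ be nondegenerate on an open set $U\subset A$, and let $\phi_\xi$, $\xi\in\xi(U)$, be a smooth family of congruences. Then the maps $\phi_{\xi(z)}$, $z\in U$, are tangent symmetries of $u$.
\end{lem}

\begin{proof}
Regard $z$ locally as a function of $\xi$, and put $z'=\phi_\xi z$. On $\xi^\perp$ near $z$ we have $u=v=u\circ\phi_\xi$. Hence $u(z')=u(z)$, and $\nabla u(z')=c\,\xi$ for some number $c$. Move $\xi$ with velocity $\lambda\in\xi^\perp$. Then $\ip{\xi}{\dot z}=-\ip{\lambda}{z}$, and likewise for $z'$. Differentiating $u(z)=u(z')$, we get $|\nabla u(z)|\,z=cz'$. So $z'=\pm z$. The sign is $+$ because $u$ is odd and $u(z)\ne0$.
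\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s3}

Let $\rho$, $U$ and $\Phi_x$ be as in the theorem. We omit the subscript $x$ when the point is fixed. Every difference $P_j\circ\Phi-P_j$ vanishes for $s=0$. In particular, $\Phi$ commutes with $W$ and preserves $P_2$ and $C$.

Call $x$ \emph{generic} if the multiplicities of the eigenvalues of $W$ are constant near $x$. Generic points form a dense open set. Let $V_i$ be the eigenspaces of $W$, and let $\Gamma=\prod_i SO(V_i)$. Unit vectors in the one-dimensional eigenspaces, and the corresponding coordinates of $y$, are called \emph{simple}. The map $\Phi$ normalizes $\Gamma$ and acts by $\pm1$ on each simple eigenvector.

The first lemma is a linearized form of Dupin's observation that a hypersurface with a multiple principal curvature is swept out by round spheres.

\begin{lem}\label{dupin}
Let $x$ be generic, and let $D=P_m\circ\Phi-P_m$ be the first nonzero difference. Then $D=sN$, where $N$ is a polynomial in $P_2$ and the simple coordinates. In particular, $D$ is $\Gamma$-invariant.
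\end{lem}

\begin{proof}
We know that $D=sN$ for some polynomial $N$, and that $m\ge3$. In the variables $y$ and $r=P_2$, where $r$ has weight $2$, this reads
\begin{equation}\label{div}
D^\flat(y,r)=\big(r-\tfrac12\ip{Wy}{y}\big)N^\flat(y,r).
\end{equation}
The level sets of $\rho$ and $\rho\circ\Phi$ with value $\rho(x)+r|\nabla\rho(x)|$ are graphs $s=h(y,r)$ and $s=\tilde h(y,r)$. The leading term of $\tilde h-h$ is $-D^\flat$.

Great circles are straight lines in our chart. Hence the shape operator of the first graph has the form $\mathcal W=\Theta(y,h,\partial_yh)\,\partial_y^2h$, where $\Theta$ is a smooth matrix function with $\Theta(0,0,0)=-I$. The same formula gives the shape operator $\tilde{\mathcal W}$ of the second graph. Therefore
$$
\tilde{\mathcal W}-\mathcal W=\partial_y^2D^\flat+(\text{terms of weight}>m-2).
$$

Fix $V_i$ with $\dim V_i\ge2$. Since $x$ is generic and $\Phi$ is an isometry, its eigenvalue continues to smooth eigenvalues $\kappa$ of $\mathcal W$ and $\tilde\kappa$ of $\tilde{\mathcal W}$, of multiplicity $\dim V_i$. Their spectral projections $\Pi,\tilde\Pi$ are smooth, and at the origin both equal the orthogonal projection onto $V_i$. Compare the terms of lowest weight in
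$$
\tilde\Pi(\tilde{\mathcal W}-\mathcal W)\Pi=(\tilde\kappa-\kappa)\tilde\Pi\Pi .
$$
In orthonormal coordinates on $V_i$ we get $\partial_\alpha\partial_\beta D^\flat=\delta_{\alpha\beta}F$ for some polynomial $F$. For $\beta\ne\alpha$ we have $\partial_\alpha F=\partial_\beta(\partial_\alpha\partial_\beta D^\flat)=0$. So $D^\flat$ has degree at most $2$ in the coordinates of $V_i$. The first factor in \eqref{div} has degree exactly $2$ in them, because $W$ is invertible. Hence $N^\flat$ does not depend on them.
\end{proof}

\begin{lem}\label{flat}
If $\Phi_xa=a$ for all $x\in U$, then $\rho\circ\Phi_x-\rho$ is flat at $x$ for all $x\in U$.
\end{lem}

\begin{proof}
Put $\delta_x=\rho\circ\Phi_x-\rho$. Suppose the claim fails. Let $m$ be the least weight such that $D=P_m\circ\Phi-P_m$ is nonzero at some point $x\in U$. We may take $x$ generic, and assume $|\nabla\rho(x)|=1$. By \eqref{taylor} and the hypothesis, $m\ge4$.

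Move $x$ with velocity $e$, where $e$ is either $\xi$ or a simple eigenvector fixed by $\Phi$. By \eqref{gauss}, $\Phi$ fixes both $\dot x$ and $\dot\xi$. Differentiating $\Phi x=x$ and $\Phi\xi=\xi$, we see that $Z=\dot\Phi\Phi^{-1}$ annihilates $x$ and $\xi$. So $Z\in\so(T)$, and $Z$ preserves weights. Also $\dot\delta=(Z\rho)\circ\Phi$.

Now compute $\dot\delta$ in a moving chart. Carry the chart along the curve by rotations with initial velocity $Y\in\so(n)$, so that $Yx=\dot x$ and $Y\xi=\dot\xi$. In the moving chart $\delta$ has no terms of weight below $m$ at any time. Hence the same is true of $\dot\delta+Y\delta$. By \eqref{gauss}, the part of the vector field $Y$ that lowers weights the most is
$$
Y_0=\partial_s\ \text{ if } e=\xi,\qquad Y_0=\partial_e-\ip{We}{y}\partial_s\ \text{ if } e\in T.
$$
Put $j=m-2$ in the first case and $j=m-1$ in the second. We obtain
$$
ZP_i=0\quad(i<j),\qquad (ZP_j)\circ\Phi=-Y_0D .
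$$

Suppose that $j\ge3$. Then $ZP_2=0$, so $Z$ commutes with $W$ and lies in the Lie algebra of $\Gamma$. Hence $(ZP_j)\circ\Phi$ has mean zero over $\Gamma$. On the other hand, $Y_0D$ is $\Gamma$-invariant by Lemma \ref{dupin}. So $Y_0D=0$. If $e=\xi$, this says that $D$ does not depend on $s$, although it is divisible by $s$. If $e\in T$, it says that $D^\flat$ does not depend on $\ip{e}{y}$, although its first factor in \eqref{div} does. Both are impossible, since $D\ne0$.

It remains to consider the case where $m=4$ and $\Phi$ reverses every simple eigenvector. Let $\bar P_4$ be the mean of $P_4$ over $\Gamma$. It is even in $y$, and it depends on a component of $y$ in a multiple eigenspace only through its length. So it is unchanged when all simple coordinates change sign, and $\bar P_4\circ\Phi=\bar P_4$. Since $D$ is $\Gamma$-invariant, $D=\bar P_4\circ\Phi-\bar P_4=0$, a contradiction.
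\end{proof}

\begin{lem}\label{cubic}
If $\Phi_xa\ne a$, then $C=0$ at $x$.
\end{lem}

\begin{proof}
By continuity we may assume that $x$ is generic, and that either $\Phi_x^2\ne I$ or $\Phi^2=I$ on a neighbourhood of $x$. Normalize $|\nabla\rho(x)|=1$.

Let $E_-=\ker(\Phi+I)\subset T$. By Lemma \ref{dupin} with $m=3$, the vector $a-\Phi^{-1}a$ is a combination of simple eigenvectors. Hence
$$
a=a_++a_-,\qquad \Phi a_+=a_+,\qquad a_-=\sum_{j=1}^l a_je_j ,
$$
where $l\ge1$, all $a_j\ne0$, and the $e_j\in E_-$ are simple eigenvectors. Write $We_j=\kappa_je_j$ and $y_j=\ip{y}{e_j}$.

Regard $\Phi$ as a function of $\xi$, and move $\xi$ with velocity $\lambda\in H$. Then $Z=\dot\Phi\Phi^{-1}$ satisfies $Z\xi=\lambda-\Phi\lambda$. Let $Z'\in\so(H)$ be the compression of $Z$ to $H$, and let $\nu=\partial_\xi\rho$ on $H$. A point $p\in H$ stays in the moving hyperplane if it moves with velocity $-\ip{\lambda}{p}\xi$. Differentiating $\rho(\Phi p)=\rho(p)$, we get
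\begin{equation}\label{first}
(Z'\rho)(\Phi p)=\nu(\Phi p)\ip{\lambda}{\Phi p}-\nu(p)\ip{\lambda}{p}
\end{equation}
for $p\in H$ near $x$. Note that $\nu(x+y)=1+\ip{a}{y}+O(|y|^2)$.

\smallskip
{\bf Case 1.} Suppose that $\Phi^2=I$ near $x$. Consider the triples $(\xi',p,q)$, where $\xi'$ is near $\xi$ and $p,q\perp\xi'$ are unit vectors, with $p$ fixed and $q$ reversed by the symmetry attached to $\xi'$. They form a manifold of dimension $2n-4=\dim G(n,2)$. We claim that $(\xi',p,q)\mapsto\operatorname{span}(p,q)$ is a local diffeomorphism at $(\xi,x,e_1)$.

Let $(\lambda,\dot p,\dot q)$ be in the kernel of the differential, so that $\dot p,\dot q\in E=\operatorname{span}(x,e_1)$. The relations $p,q\perp\xi'$ give $\lambda\perp E$. The relations $\Phi p=p$ and $\Phi q=-q$ give $ZE\subset E$. By \eqref{gauss}, the point of tangency moves with velocity $W^{-1}\lambda$, so $Zx=(I-\Phi)W^{-1}\lambda\perp E$. Hence $Zx=0$ and $\Phi\lambda=\lambda$. It follows that $Z\xi=0$ and, by skew-symmetry, $Ze_1=0$. The quadratic terms of \eqref{first} now give
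$$
\ip{W\Phi y}{Z\Phi y}=-2\ip{a_-}{y}\ip{\lambda}{y}.
$$
The left side does not depend on $y_1$, so $\lambda=0$. Then $\dot p$ is a vector of $E$ fixed by $\Phi$ and orthogonal to $x$, so $\dot p=0$. Similarly $\dot q=0$. This proves the claim.

Let $e\in T$ be a unit vector close to $e_1$. By the claim, $\operatorname{span}(x,e)=\operatorname{span}(p,q)$ for a triple close to $(\xi,x,e_1)$. The function $\rho(p+tq)$ is even for small $t$, so $p$ is a critical point of $\rho$ on this great circle. Since $\kappa_1\ne0$, the only such point near $x$ is $x$ itself. So $\rho(x+te)$ is even and $C(e)=0$. These $e$ form an open subset of the unit sphere of $T$, hence $C=0$.

\smallskip
{\bf Case 2.} Suppose that $\Phi_x^2\ne I$. We work with $3$-jets at $x$ of functions on $H$. The jets $X\rho$, $X\in\so(H)$, form a vector space that is invariant under composition with $\Phi$. Modulo this space, \eqref{first} gives $(\nu\ip{\lambda}{\cdot})\circ\Phi^j\equiv\nu\ip{\lambda}{\cdot}$ for all $j\geq0$. Replacing $\lambda$ by $\Phi^j\lambda$, we get
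$$
(\nu\circ\Phi^j)\ip{\lambda}{\cdot}\equiv\nu\ip{\Phi^j\lambda}{\cdot}.
$$
Multiply by $(-1)^j$ and pass to the limit of the Ces\`aro means in $j$. For $\lambda\perp E_-$ the right side tends to zero. The means of $(-1)^j\nu\circ\Phi^j$ tend to a jet $\ip{a_-}{y}+N_2(y)+\cdots$, with $N_2$ quadratic.

Thus, for each unit $\lambda\in T\cap E_-^\perp$, the product of this jet with $\ip{\lambda}{y}$ is the $3$-jet of $X\rho$ for some $X\in\so(H)$. The linear terms give $WXx=0$, so $X\in\so(T)$. The next terms give
\begin{equation}\label{XX}
\ip{Wy}{Xy}=\ip{a_-}{y}\ip{\lambda}{y},\qquad XC=N_2(y)\ip{\lambda}{y}.
\end{equation}

The space $T\cap E_-^\perp$ is the orthogonal sum of the $\Phi$-invariant \emph{blocks} $V_i\cap E_-^\perp$. The map $\Phi$ fixes the one-dimensional blocks pointwise. Since $\Phi^2\ne I$, some block has dimension at least two. Let $\lambda$ lie in a block, with $W\lambda=\kappa\lambda$. The first equation of \eqref{XX} shows that $X=X_0+X_1$, where
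$$
X_0y=\ip{\eta}{y}\lambda-\ip{\lambda}{y}\eta,\qquad \eta=\sum_{j=1}^l\frac{a_j}{\kappa-\kappa_j}e_j\ne0,
$$
and $X_1\in\so(T)$ commutes with $W$. In particular, $X_1e_j=0$.

Grade polynomials by their degree in $y_1,\dots,y_l$. Suppose that $C\ne0$, and let $C'$ be its part of highest degree. The operator $X_1$ preserves this degree. Modulo $\ip{\lambda}{y}$, the operator $X_0$ acts as $\ip{\eta}{y}\partial_\lambda$ and raises it by one. So the second equation of \eqref{XX} shows that $\partial_\lambda C'=0$ on $\lambda^\perp$, for every $\lambda$ in every block.

It follows that $C'$ depends on a block of dimension at least two only through the squared length of that component of $y$. It also follows that $C'$ has no term linear in the coordinate of a one-dimensional block. Hence $C'$ is a combination of terms of three kinds:
\begin{itemize}
\item cubes of the coordinates of one-dimensional blocks;
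\item the squared length of a block component times a linear form on $E_-$;
\item cubic forms on $E_-$.
\end{itemize}
The last two kinds change sign under $\Phi$, while $C'$ is $\Phi$-invariant. So only the cubes occur. In particular $C'$ has degree zero, and $C=C'$.

Take $\lambda$ in a block of dimension at least two. Then $X_0C=0$, and $X_1C$ does not involve the coordinates of this block. By \eqref{XX}, $N_2=0$. Now take $\lambda$ in a one-dimensional block. The part of degree one of the equation $XC=0$ is $\ip{\eta}{y}\partial_\lambda C=0$. So no cube occurs either, a contradiction.
\end{proof}

The last lemma does not use the maps $\Phi_x$.

\begin{lem}\label{pencil}
Let $\rho$ be nondegenerate, with $C=0$, on an open set. Then locally $\rho=F(Q)$, where $Q$ is a quadratic form and $F'\ne0$.
\end{lem}

\begin{proof}
By \eqref{taylor}, the level set through $x$ is the graph
$$
s=-\tfrac12\ip{Wy}{y}(1-\ip{a}{y})+O(|y|^4).
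$$
Its cubic term is divisible by its quadratic term. This projectively invariant condition means that the Fubini--Pick cubic form vanishes at $x$. The Maschke--Pick--Berwald theorem \cite[Theorem II.4.5]{NS} states that a nondegenerate hypersurface of dimension at least two with vanishing cubic form is locally a piece of a nondegenerate quadric.

So, locally, the quadratic forms vanishing on $\{\rho=t\}$ form a line, spanned by a nondegenerate form $Q_t$. This line is cut out by finitely many linear conditions depending smoothly on $t$, so we may take $Q_t$ smooth in $t$. We have $Q_{\rho(p)}(p)=0$ for all $p$. Differentiating at $x$, with $t=\rho(x)$, we get $2Q_tx=-\dot Q_t(x)\nabla\rho(x)$. For $p=x+y$ with $y\in T_x$, the identity therefore becomes
$$
Q_t(y)+(\rho(x+y)-t)\big(\dot Q_t(x)+2\ip{\dot Q_tx}{y}\big)=O(|y|^4).
$$
Since $C=0$, its cubic terms give $\ip{\dot Q_tx}{y}=0$. Thus $\dot Q_t$ is constant on the level set $\{\rho=t\}\subset S$, that is, $\dot Q_t\in\operatorname{span}(I,Q_t)$. Hence this span does not depend on $t$, and the level sets of $\rho$ are level sets of a single form $Q$.
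\end{proof}

Lemmata \ref{flat}, \ref{cubic} and \ref{pencil} together prove Theorem \ref{t3}.

\section{The case of hyperplanes}\label{s4}

In this section $k=n-1$. For $\xi\in S$ consider the Lie algebra
$$
\mathfrak g(\xi)=\{Z\in\so(n): Zf \text{ and } Zg \text{ are flat on } \xi^\perp\}.
$$
The first lemma carries the results of Section \ref{s3} from the point of tangency to the whole hyperplane.

\begin{lem}\label{spread}
Let $\phi_\xi$ be a smooth family of congruences. Let $\rho$ be nondegenerate on a nonempty open set $U$, and suppose that the maps $\phi_{\xi(x)}$, $x\in U$, are tangent symmetries of $\rho$. Then there is $z\in U$ for which one of the following holds, with $\xi=\xi(z)$, $H=\xi^\perp$ and $\phi=\phi_\xi$.
\begin{enumerate}
\item[(I)] There is a subalgebra $\mathfrak h\subset\mathfrak g(\xi)$, normalized by $\phi$, with $\mathfrak h\xi\supset(I-\phi)\R^n$.
\item[(II)] Near $z$, $\rho$ is a function of a quadratic form $Q$. The map $\phi$ preserves $Q|_H$, and near $H$ we have
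\begin{equation}\label{dep}
df\wedge dQ=dg\wedge dQ=0 .
\end{equation}
\end{enumerate}
If $\phi_{\xi(x)}a\ne a$ for some $x\in U$, then $z$ can be chosen so that {\rm (II)} holds.
\end{lem}

\begin{proof}
Shrink $U$ so that $x\mapsto\xi(x)$ is a diffeomorphism onto a small open set $\Omega$. If $a$ is moved at some point of the original set, arrange that it is moved at every point of the new one. Put
$$
\mathcal M=\{(\xi,p):\xi\in\Omega,\ p\in S\cap\xi^\perp\},\qquad \pi(\xi,p)=p,\qquad \pi'(\xi,p)=\phi_\xi p .
$$
Both maps are submersions to $S$, and $g\circ\pi=f\circ\pi'$. They agree on $\Sigma=\{(\xi(x),x):x\in U\}$ and map $\Sigma$ diffeomorphically onto $U$.

Identify $\mathcal M$ with $\Omega\times S^{n-2}$ by linear isometries. Call a tensor field \emph{polynomial} if it is polynomial in the second variable, with coefficients smooth in $\xi$. A polynomial field that is flat at one point of $\{\xi\}\times S^{n-2}$ is flat on this whole sphere.

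The tangent spaces to the fibres of $\pi$ are spanned by polynomial vector fields tangent to these fibres, and the same is true for $\pi'$. Let $\mathfrak L$ be the Lie algebra generated by all these fields. It consists of polynomial fields. It annihilates every function that factors through both $\pi$ and $\pi'$, in particular $g\circ\pi$.

Let $d$ be the largest rank of $\mathfrak L$ at a point of $\Sigma$, attained at $(\xi(z),z)$. All wedge products of $d+1$ fields from $\mathfrak L$ vanish on $\Sigma$. Their Lie derivatives along fields from $\mathfrak L$ are sums of such products, and $\mathfrak L$ spans a complement to $T\Sigma$. By induction on the order of vanishing, the products are flat on $\Sigma$. Being polynomial, they vanish identically. So $\mathfrak L$ has constant rank $d$ near $(\xi(z),z)$.

By the Frobenius theorem, $\mathfrak L$ has $c=\dim\mathcal M-d$ independent first integrals near this point. Each factors through $\pi$ and through $\pi'$, and the two factorizations agree because $\pi=\pi'$ on $\Sigma$. We obtain independent functions $\rho_1,\dots,\rho_c$ near $z$ with
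$$
\rho_j(\phi_\xi p)=\rho_j(p)\quad\text{for all $(\xi,p)\in\mathcal M$ near $(\xi(z),z)$}.
$$
Call the functions of $\rho_1,\dots,\rho_c$ \emph{invariant}. The function $\rho$ is invariant, so $c\ge1$.

Let $\tilde\rho$ be invariant and nondegenerate at a point $x$ near $z$, with normal near $\xi(z)$. Suppose that the congruence of its tangent hyperplane at $x$ fixes $x$. Then the maps $\phi_\xi$ are tangent symmetries of $\tilde\rho$ near $x$, because $\tilde\rho$ has only one critical point near $x$ on each nearby hyperplane. We claim that
\begin{equation}\label{cone}
\text{if $c\ge2$, these symmetries fix the vector $a$ of $\tilde\rho$.}
\end{equation}
Indeed, suppose that $a$ is moved at a point $x'$. Choose $j$ with $d\rho_j$ independent of $d\tilde\rho$ at $x'$. The invariant functions $\tilde\rho$ and $\tilde\rho+(\rho_j-\rho_j(x'))^3$ have the same $2$-jet at $x'$, but different forms $C$. This contradicts Lemma \ref{cubic}.

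\smallskip
{\bf Case 1.} Suppose that the vector $a$ of $\rho$ is moved. Then $c=1$ by \eqref{cone}, and $\rho=F(Q)$ near $z$ by Lemmata \ref{cubic} and \ref{pencil}. So $Q\circ\pi=Q\circ\pi'$ near $(\xi(z),z)$. Both sides are polynomial, so after shrinking $\Omega$ they agree on $\mathcal M$, and $\mathfrak L$ annihilates them. We may also assume that $\mathfrak L$ has corank one at every point of $\Sigma$, hence on a dense subset of $\mathcal M$. Therefore the differentials of $g\circ\pi=f\circ\pi'$ and $Q\circ\pi=Q\circ\pi'$ are everywhere linearly dependent. This gives (II).

\smallskip
{\bf Case 2.} Suppose that the vector $a$ of $\rho$ is fixed throughout $U$. Then
\begin{equation}\label{allflat}
\rho_j\circ\phi_{\xi(x)}-\rho_j \text{ is flat at $x$, for all $j$ and all $x$ near $z$.}
\end{equation}
For $c=1$ this is Lemma \ref{flat}. For $c\ge2$, by \eqref{cone} we may apply Lemma \ref{flat} to both $\rho$ and $\rho+(\rho-\rho(x))(\rho_j-\rho_j(x))$, which have the same gradient and the same $W$ at $x$. Formal power series have no zero divisors, so \eqref{allflat} follows.

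Let $\mathfrak h$ be the Lie algebra of all $Z\in\so(n)$ such that every $Z\rho_j$ is flat at $z$. By \eqref{allflat}, $\phi$ normalizes $\mathfrak h$. Move $\xi$ with velocity $\lambda\in H$ and differentiate \eqref{allflat}. We find that $\dot\phi\phi^{-1}\in\mathfrak h$. This element maps $\xi$ to $\lambda-\phi\lambda$, so $\mathfrak h\xi\supset(I-\phi)\R^n$.

It remains to show that $\mathfrak h\subset\mathfrak g(\xi)$. An element $Z\in\mathfrak h$ lifts through $\pi$ to the polynomial field $\tilde Z=(Z\xi,Zp)$ on $\mathcal M$. Let $\omega$ be a wedge product of $d$ fields from $\mathfrak L$ that is nonzero at $(\xi,z)$. The derivatives of the first integrals along $\tilde Z$ are flat at $(\xi,z)$. Hence $\tilde Z\wedge\omega$ is flat there, and so on $\{\xi\}\times S^{n-2}$. Its contraction with $d(g\circ\pi)$ is $((Zg)\circ\pi)\,\omega$, and $\omega\ne0$ on a dense subset of that sphere. So $Zg$ is flat on $H$. Lifting through $\pi'$ gives the same for $Zf$. This proves (I).
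\end{proof}

For the rest of this section $A$ and $B$ are nonempty. Let $\mathcal N$ be the open set of points $z\in A$ at which $u$ is nondegenerate and $H_z$ meets $B$. By Lemma \ref{tangent} we may assume that $\mathcal N\ne\emptyset$. For a suitable $z$, the infinitesimal symmetries in $\mathfrak g(\xi(z))$ integrate to actual ones.

\begin{lem}\label{orbit}
There are a nonempty open set $\mathcal N_0\subset\mathcal N$ and a connected Lie subgroup $G\subset SO(n)$ such that, for every $z\in\mathcal N_0$, the Lie algebra of $G$ is $\mathfrak g(\xi(z))$ and
$$
f(\gamma p)=f(p)\qquad\text{for all } \gamma\in G,\ p\in S\cap H_z .
$$
\end{lem}

\begin{proof}
Let $\mathfrak g$ be an algebra of least dimension among the $\mathfrak g(\xi(z))$, $z\in\mathcal N$. Let $G$ be the corresponding connected group, and let $\mathcal N_0=\{z\in\mathcal N:\mathfrak g(\xi(z))=\mathfrak g\}$.

We first show that $\mathcal N_0$ is open. Define $\mathfrak g_j(\xi)\supset\mathfrak g(\xi)$ by requiring only the derivatives of order at most $j$ to vanish. Its dimension is upper semicontinuous in $\xi$. Given $z\in\mathcal N_0$, choose $j$ with $\mathfrak g_j(\xi(z))=\mathfrak g$. The set $\xi(\mathcal N)$ is open. So by minimality, for $\xi$ near $\xi(z)$ the spaces $\mathfrak g_j(\xi)$ and $\mathfrak g(\xi)$ coincide and have constant dimension. Thus they form a smooth bundle. If $Z(\xi)$ is a section, then $Z(\xi)f$ and $Z(\xi)g$ are flat on $\xi^\perp$ for every $\xi$, and so are their derivatives with respect to $\xi$. So derivatives of sections are sections, and $\mathfrak g(\xi)$ is constant near $\xi(z)$.

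Nearby hyperplanes fill a neighbourhood of $H_z$. Hence $\mathfrak g$ annihilates $f$ and $g$ near $H_z$ for every $z\in\mathcal N_0$.

Let $z\in\mathcal N_0$, $Z\in\mathfrak g$ and $\gamma_t=e^{tZ}$. Suppose that $\gamma_tz\in\mathcal N_0$ for $0\le t<t_1$. For these $t$ we have $u\circ\gamma_t=u$ near $z$, so $H_{\gamma_tz}=\gamma_tH_z$. Therefore $f\circ\gamma_t=f$ and $g\circ\gamma_t=g$ near $H_z$. In the limit, $f\circ\gamma_{t_1}-f$ and $g\circ\gamma_{t_1}-g$ are flat on $H_z$. It follows that $\gamma_{t_1}z\in\mathcal N$, and that its algebra is $\gamma_{t_1}\mathfrak g\gamma_{t_1}^{-1}=\mathfrak g$. So $\gamma_{t_1}z\in\mathcal N_0$. Since $\mathcal N_0$ is open, $\gamma_tz\in\mathcal N_0$ and $f\circ\gamma_t=f$ on $H_z$ for all $t$. Every element of $G$ is a product of exponentials, and the lemma follows.
\end{proof}

\begin{lem}\label{global}
If $k=n-1$ and $A$, $B$ are nonempty, then \eqref{dep} holds on all of $S$ for some non-scalar quadratic form $Q$.
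\end{lem}

\begin{proof}
By Lemmata \ref{select} and \ref{fix}, we can apply Lemma \ref{spread} to $\rho=u$ on an open subset of $\mathcal N_0$. It gives a point $z\in\mathcal N_0$ and a congruence $\phi$ of $H_0=H_z=\xi_0^\perp$.

\smallskip
{\bf Step 1.} \emph{Alternative {\rm (I)} is impossible.} Suppose it holds, and let $G'$ be the closure of the connected group with Lie algebra $\mathfrak h$. Given $p\in S\cap H_0$, choose $\gamma\in G'$ maximizing $\ip{\gamma p}{\xi_0}$. Then $\gamma p$ is orthogonal to $\mathfrak h\xi_0\supset(I-\phi)\R^n$, so $\phi\gamma p=\gamma p$. Hence
$$
\phi p=(\phi\gamma^{-1}\phi^{-1})\gamma p\in G'p .
$$
By Lemma \ref{orbit} and continuity, $g(p)=f(\phi p)=f(p)$. This is false for $p\in H_0\cap B$.

So (II) holds. Its form $Q$ is non-scalar on $H_0$, since $z$ is nondegenerate. Below, $q_1\ge\dots\ge q_n$ are the eigenvalues of $Q$. We use the following consequence of Lemma \ref{adapted}.

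\begin{itemize}
\item[$(*)$] Let a hyperplane $H$ meet $A$ and $B$. Suppose that $Q|_H$ is non-scalar, that \eqref{dep} holds on $H$, and that a congruence of $H$ preserves $Q|_H$. Then one zone of $Q|_H$ contains $A\cap H$ and the other contains $B\cap H$. So both extreme eigenvalues of $Q|_H$ are simple, and the congruence fixes one extreme eigenvector and reverses the other.
\end{itemize}

\smallskip
{\bf Step 2.} \emph{The eigenvalues $q_1$ and $q_n$ are simple.} Suppose, for instance, that the eigenspace $E$ of $q_n$ has dimension at least two. By $(*)$, $E\cap H_0$ is a line, spanned by the last eigenvector $\eta$ of $Q|_{H_0}$, and so $\dim E=2$. The rotations of $E$ preserve $Q$, so by (II) they belong to $G$.

Since $n\ge4$, there is a unit vector $y\in H_0\cap E^\perp$. The arc from $\eta$ to $y$ meets every level set in the lower zone of $Q|_{H_0}$. The half-turn of $E$ maps this arc to the arc from $-\eta$ to $y$. By Lemma \ref{orbit}, $f$ has the same value on the two components of each of these level sets. So $u=0$ in that zone, contrary to $(*)$.

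\smallskip
{\bf Step 3.} \emph{Generic hyperplanes.} Let $\mu_\pm$ be the largest and smallest eigenvalues of $Q|_{\xi^\perp}$, with unit eigenvectors $\eta_\pm$. Suppose that all coordinates of $\xi$ in an eigenbasis of $Q$ are nonzero. By Step 2, $q_1>\mu_+>q_2$ and $q_{n-1}>\mu_->q_n$. So $\mu_\pm$ are simple and are not eigenvalues of $Q$, and $\ip{Q\xi}{\eta_\pm}\ne0$.

When $\xi$ moves with velocity $\eta_+$, both $\mu_+$ and $\operatorname{tr}Q|_{\xi^\perp}$ have derivative $-2\ip{Q\xi}{\eta_+}$, while $\mu_-$ is stationary. Since $n\geq4$, the equation $\mu_++\mu_-=\frac2{n-1}\operatorname{tr}Q|_{\xi^\perp}$ holds only on a nowhere dense set. Removing this set, we obtain a dense open set $\mathcal G\subset S$ of vectors $\xi$ as above for which the spectrum of $Q|_{\xi^\perp}$ has no centre of symmetry.

\smallskip
{\bf Step 4.} \emph{Equation \eqref{dep} holds everywhere.} Let $\mathcal D$ be the smallest closed symmetric subset of $S$ outside which \eqref{dep} holds. It misses $H_0$. Suppose that it is nonempty, and consider the open convex cone
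$$
\mathcal C=\{\xi\in\R^n:\ip{\xi}{p}>0\text{ for all }p\in\mathcal D\text{ with }\ip{\xi_0}{p}>0\}.
$$

Fix a point of $A\cap H_0$ and a point of $B\cap H_0$. The unit vectors orthogonal to both form a sphere of dimension $n-3\ge1$. This sphere contains $\xi_0\in\mathcal C$ and $-\xi_0\notin\mathcal C$, so it meets $\partial\mathcal C$. Meeting $A$ and $B$ is an open condition on a hyperplane. Points with a unique supporting hyperplane are dense in $\partial\mathcal C$, and $Q$ is scalar on at most two hyperplanes. Hence there is $\xi_1\in S\cap\partial\mathcal C$ such that $H_1=\xi_1^\perp$ meets $A$ and $B$, the form $Q|_{H_1}$ is non-scalar, and $H_1\cap\mathcal D$ is a single pair $\{\pm p_1\}$. By continuity, \eqref{dep} holds on $H_1$.

Let $\xi\in\mathcal G$ be close to $\xi_1$, and let $\psi$ be any congruence of $H=\xi^\perp$. The set $H\cap\mathcal D$ lies in small caps about $\pm p_1$, while the set of regular points of $g|_H$ has measure bounded below. So there is a regular point $p$ of $g|_H$ such that $p,\psi p\notin\mathcal D$ and $Q(p)$ is not an eigenvalue of $Q|_H$. By \eqref{dep}, both $Q$ and $Q\circ\psi$ are constant near $p$ on the level set of $g|_H$ through $p$. This is an open piece of a nondegenerate quadric in $S\cap H$, and it determines the quadric because $\dim H\ge3$. Hence $Q\circ\psi=\alpha Q+\beta$ on $S\cap H$. Comparing spectra and using $\xi\in\mathcal G$, we get $\alpha=1$ and $\beta=0$. So $\psi$ preserves $Q|_H$.

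As $\xi\to\xi_1$, every limit of such maps is a congruence of $H_1$ preserving $Q|_{H_1}$. By $(*)$, for $\xi\in\mathcal G$ close to $\xi_1$, the map $\psi$ fixes one of $\eta_\pm$ and reverses the other.

Now take any nonempty open subset of $\mathcal G$ close to $\xi_1$. By Lemma \ref{select}, a smaller connected open set carries a smooth family of congruences. Suppose that they fix $\eta_+$; the other case is symmetric. By \eqref{quad}, they are tangent symmetries of the nondegenerate function $\rho=\pm Q$ at the points $\eta_+$. They move the vector $a$, because $\ip{a}{\eta_-}\ne0$. So alternative (II) of Lemma \ref{spread} holds, with a form $Q'$ such that $dQ\wedge dQ'=0$ on an open set, hence everywhere. Thus \eqref{dep} holds on $\xi^\perp$ for some $\xi$ in the chosen set.

By continuity, \eqref{dep} holds on all hyperplanes close to $H_1$. They fill a neighbourhood of $\pm p_1$, which contradicts $p_1\in\mathcal D$.
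\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume (a). By Lemma \ref{funk} we may suppose that $A$ and $B$ are nonempty. We must show that $(f,g)$ is a quadratic pair.

\smallskip
{\bf Step 1.} \emph{Both functions are adapted to one form $Q$.} If $V\in G(n,k+1)$ meets $A$ and $B$, then Lemma \ref{global} gives a non-scalar form $Q_V$ on $V$ for which $f|_V$ and $g|_V$ satisfy \eqref{dep}. Fix $b\in B$ and a regular point $z\in A$ of $u$.

Let $x$ be near $z$ and let $0\ne y\in T_x$. Since $k+1\ge4$, we can choose $V$ containing $x$, $\xi(x)$, $y$ and $b$. As $u(x)\ne0$, the point $x$ lies in a zone of $Q_V$. It is not an extreme eigenvector, because those are critical points of every smooth adapted function. By \eqref{quad}, the function $t\mapsto u(x+ty)$ is even for small $t$ and has nonzero second derivative at $0$. So $u$ is nondegenerate, with $C=0$, near $z$. By Lemma \ref{pencil}, $u=F(Q)$ near $z$ for a form $Q$ on $\R^n$.

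Let $V$ contain $z$ and $b$. If $V\not\subset H_z$, then $dQ\wedge dQ_V=0$ on $S\cap V$ near $z$, hence on all of $S\cap V$. So the restrictions of $f$, $g$ and $Q$ to $V$ satisfy \eqref{dep}. By continuity this holds for every $V$ containing $z$ and $b$.

The points $p\in S$ where the spherical gradient of $Q$ is not orthogonal to $z$ are dense. For such $p$ and any $y\in\ker dQ_p$, take $V$ containing $z,b,p,y$. Then $p$ is a regular point of $Q|_V$, so $df_p(y)=dg_p(y)=0$. Thus \eqref{dep} holds on $S$, and $f,g$ are adapted to $Q$ by Lemma \ref{adapted}. In particular, $A$ and $B$ are unions of level sets lying in the zones.

\smallskip
{\bf Step 2.} \emph{No zone meets both $A$ and $B$.} Suppose that the upper zone does. Restricting to the span of the first $k+1$ eigenvectors, we may assume that $k=n-1$. Choose regular points $z\in A$ and $z'\in B$ of $u$ in the upper zone. They are nondegenerate. Interchanging $A$ and $B$ if necessary, assume that $Q(z)>Q(z')$.

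By Lemmata \ref{select} and \ref{fix}, after a small change of $z$ there is a congruence $\phi$ of $H_z$ that fixes $z$ and preserves $u$ near $z$. It therefore preserves $Q|_{H_z}$. The second eigenvalue of $Q|_{H_z}$ is at most $q_2<Q(z')$, and $z$ is its first eigenvector. By Lemma \ref{adapted}, $g=f\circ\phi=f$ on the nonempty set $H_z\cap\{Q=Q(z')\}$. But this set lies in $B$, a contradiction. For the lower zone, use $-Q$.

So one zone contains $A$ and the other contains $B$. In particular, $q_1$ and $q_n$ are simple. Replacing $Q$ by $-Q$ if necessary, let $B$ lie in the upper zone. Then $g(p)=f(-p)$ in the upper zone and $g=f$ elsewhere. By Lemma \ref{adapted}, this means that $g=f\circ\sigma$. This proves (b).

\smallskip
{\bf Step 3.} \emph{The converse.} Only the case of a quadratic pair needs proof. Then $g(p)=f(-p)$ where $Q>q_2$, and $g=f$ elsewhere. If $H\in G(n,k)$ misses the upper zone, take $\phi=I$. Otherwise, by interlacing, the eigenvalues of $Q|_H$ satisfy
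$$
\mu_1>q_2\ge\mu_2\ge q_{n-1}.
$$
Let $\phi\in SO(H)$ reverse the eigenvectors $\eta_1,\eta_2$ and fix $\eta_3,\dots,\eta_k$. The function $f|_H$ is adapted to $Q|_H$. By Lemma \ref{adapted}, $f(\phi p)=f(-p)$ where $Q>\mu_2$, and $f(\phi p)=f(p)$ elsewhere on $H$. Since $f$ is even where $\mu_2<Q\le q_2$, we get $f\circ\phi=g$ on $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The radial function of $K\cap H$ is the restriction to $H$ of the radial function of $K$. The support function of the projection $K|H$ is the restriction to $H$ of the support function of $K$. In both cases Theorem \ref{t1} applies.
\end{proof}

\begin{rem}
Our argument leaves two questions open for hyperplanes in $\R^n$, $n\ge4$. Does Theorem \ref{t1} hold for continuous functions? Does Theorem \ref{t2} hold up to a translation when the congruences may include translations? In the second setting the level sets of the odd part need not be preserved, so Lemma \ref{fix} is no longer available.
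\end{rem}

\end{document}
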